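# A short proof of the Kalinin–Spatzier classification of Cartan actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalinin and Spatzier proved that a totally Cartan action of $\mathbb R^k$, $k\ge3$, with an ergodic measure of full support and transitive one-parameter subgroups, is homogeneous up to a finite cover. We give a short proof that uses only basic stable manifold theory and elementary analysis. It works for $k\ge 2$ and needs a dense orbit only for each Lyapunov hyperplane.

## 1. Introduction

Let $\mathbb R^k$ act smoothly ($C^\infty$) and locally freely on a compact connected $n$-manifold $M$. Write $ax$ for the action, $a_*$ for its derivative, and $T\mathcal O$ for the tangent bundle of the orbits. An element $b$ is *Anosov* if there is a continuous invariant splitting $TM=E^s_b\oplus T\mathcal O\oplus E^u_b$ such that $b$ contracts $E^s_b$, and $-b$ contracts $E^u_b$, uniformly exponentially.

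Let $\mu$ be an ergodic invariant probability measure of full support. Oseledets' theorem gives, almost everywhere, a splitting of $TM$ indexed by finitely many linear functionals on $\mathbb R^k$. Vectors in the summand $E_\chi$ have exponent $\chi(a)$ under each $a$. The nonzero functionals are the *Lyapunov exponents*, and their kernels are the *Lyapunov hyperplanes*.

The action is *totally Cartan* if Anosov elements are dense in $\mathbb R^k$ and the coarse Lyapunov spaces are lines. The second condition means that $\dim E_\chi=1$ for each exponent $\chi$, and that no two distinct exponents are positively proportional.

**Theorem.** *Let a smooth totally Cartan action of $\mathbb R^k$, $k\ge2$, on $M$ preserve an ergodic probability measure of full support. Suppose that every Lyapunov hyperplane has a dense orbit. Then:*

1. *The bundles $E_\chi$ are smooth, and $M$ has a smooth Riemannian metric with $\|a_*v\|=e^{\chi(a)}\|v\|$ for all exponents $\chi$, all $v\in E_\chi$ and all $a\in\mathbb R^k$.*
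2. *The lift of the action to a finite cover of $M$ is $C^\infty$ conjugate to an action by left translations on $G/\Lambda$, where $G$ is a Lie group and $\Lambda$ is a cocompact lattice.*

This contains the main theorem of Kalinin and Spatzier [KS, Theorem 1.3], which assumes that $k\geq3$ and that every one-parameter subgroup has a dense orbit. It also contains their Hölder metric theorem [KS, Theorem 1.2] and the technical variant [KS, Theorem 5.1].

(The actions in [KS] are assumed locally faithful, with $T\mathcal O$ a continuous distribution. They are then locally free: the isotropy algebra at a point with dense orbit acts trivially, and the rank of $T\mathcal O$ is constant.)

### Previous proofs

I know of two.

* **Kalinin and Spatzier** [KS] construct a Hölder metric as in (1). They use non-stationary linearization and two closing lemmas, one of which balances a contraction of size $1-\varepsilon^\beta$ against several Hölder errors. For smoothness they adapt a regularity theorem of Goetze and Spatzier [GS, Theorem 2.4]. That step uses recurrence in the intersection of two Lyapunov hyperplanes, and so needs $k\ge3$.
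* **Spatzier and Vinhage** [SV] have the strongest known result. They classify cone transitive totally Cartan actions, including rank two and with no invariant measure. They take the Hölder metric from the proof in [KS] (see [SV, Theorem 5.26]). They then obtain $G$ by analysing generators and relations in a topological group of paths. This method is developed further in [DSVX].

More direct arguments are known for $\mathbb Z^k$-actions under additional assumptions [KSa, DX]. For instance, [KSa] assumes that no two exponents are negatively proportional and that no difference of two exponents is proportional to an exponent. The Theorem allows both phenomena.

### What is new

In view of [SV], the contribution is the proof rather than the statement. We keep the outline of [KS] (metric, smoothness, Lie algebra) and replace both of its hard steps.

* **The metric (§3).** We prove only that the derivative along $E_\chi$ is *bounded* on $\ker\chi$. For this it is enough to close orbits with a very strong contraction, which requires no delicate estimates. The Hölder metric then comes from a supremum.
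* **Smoothness (§4).** A linear argument shows that, in any equivariant vector bundle, a Hölder frame scaled by constants is $C^{1+\text{Hölder}}$. Applied to bundles of differential operators, the same statement gives $C^\infty$. Resonant and negatively proportional exponents need no separate treatment.

We use no normal forms, no $C^r$ section theorem, no Journé lemma or elliptic regularity, and no structure theory of topological groups. No lemma of [KS], [GS] or [SV] is assumed.

Several ideas are borrowed. Closing an orbit by Brouwer's theorem and then pushing it to a fixed point comes from [KS]. For the boundedness statement and its covering argument, compare [SV, Lemma 5.4]. The supremum formula and the distortion estimate are classical devices of Gottschalk–Hedlund and Livšic theory. Solving a cohomological equation for one element and extending by commutativity is familiar from [KaS]. Blocks of a transport matrix are also rescaled along Lyapunov curves in the recent work [LM] on lattice actions.

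## 2. The Lyapunov line bundles

Fix a smooth Riemannian metric on $M$. We use two standard facts about an Anosov element $b$; see [HPS, P].

**(F1) Stable manifolds.** The bundle $E^s_b$ is Hölder. It is tangent to a foliation $W^s_b$ with smooth leaves, invariant under the whole action. Every short $C^1$ curve through $x$ tangent to $E^s_b$ lies in the local leaf through $x$. We put $W^u_b=W^s_{-b}$ and write $d^s,d^u$ for distances within leaves.

**(F2) Local product structure.** There are $\varepsilon\in(0,1)$, $C_0>0$ and closed discs $D(x)\subset\{y\in W^s_b(x):d^s(x,y)<1\}$ with the following property. If $d(x,y)\le2\varepsilon$, there are $z=[x,y]\in D(x)$ and $\delta\in\mathbb R^k$, depending continuously on $y$, such that $\delta y\in W^u_b(z)$ and
$$d^s(x,z)+d^u(z,\delta y)+|\delta|\le C_0\,d(x,y)\le 1 .$$

**The splitting.** For each exponent $\chi$, choose a finite nonempty set $B_\chi$ of Anosov elements on which $\chi$ is negative, such that every other exponent is positive on some element of $B_\chi$. This is possible because the action is totally Cartan.

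Let $P_b$ be the projection onto $E^s_b$ along $T\mathcal O\oplus E^u_b$. The product $P_\chi=\prod_{b\in B_\chi}P_b$ is Hölder and commutes with the action. Almost everywhere it is the Oseledets projection onto $E_\chi$. The identities
$$P_\chi^2=P_\chi,\qquad \operatorname{tr}P_\chi=1,\qquad P_\chi P_\lambda=0\ \ (\lambda\ne\chi),\qquad P_b=\sum_{\chi(b)<0}P_\chi\ \ (b\text{ Anosov})$$
hold almost everywhere, hence everywhere by continuity. So the $E_\chi$ extend to invariant Hölder line bundles on $M$, with
$$TM=T\mathcal O\oplus\bigoplus_\chi E_\chi,\qquad E^s_b=\bigoplus_{\chi(b)<0}E_\chi .$$

Until the end of §3, fix $\chi$ and put
$$H=\ker\chi,\qquad c(a,x)=\log\|a_*|_{E_\chi(x)}\|.$$
Then $c(a+b,x)=c(a,bx)+c(b,x)$, each $c(a,\cdot)$ is Hölder, and $|c(a,x)|\le L|a|$ for some constant $L$. By the ergodic theorem, $\int c(a,\cdot)\,d\mu=\chi(a)$.

**Lemma 1.**

1. *If $\chi(a)<0$, then $a$ contracts $E_\chi$ uniformly exponentially.*
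2. *If $ap=p$, then $|c(a,p)|\le L\operatorname{dist}(a,H)$.*
3. *A continuous nonvanishing local section of $E_\chi$ has unique integral curves.*

*Proof.* The limit $\rho(a)=\lim_{t\to\infty}t^{-1}\max_x c(ta,x)$ exists by subadditivity. The function $\rho$ is subadditive and positively homogeneous, and $|\rho(a)|\le L|a|$. Hence it is $L$-Lipschitz. It is negative at every Anosov $b$ with $\chi(b)<0$, so by density $\rho\le0$ on $\{\chi\le0\}$.

If $\chi(a)<0$, then for such a $b$ and small $s>0$ we have $\rho(a)\le\rho(a-sb)+s\rho(b)<0$. This proves (1). If $ap=p$, then $\pm c(a,p)\le\rho(\pm a)\le L\operatorname{dist}(a,H)$. This proves (2).

By (F1), short integral curves through $x$ lie in the local leaves $W^s_b(x)$ for all $b\in B_\chi$. The tangent spaces of these leaves intersect in a line, so $n-1$ of their defining functions have independent differentials at $x$. All the curves therefore lie in a single $C^1$ arc. In a coordinate on that arc they solve a scalar equation $s'=f(s)$ with $f$ continuous and nonvanishing. Such an equation has unique solutions. ∎

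## 3. The Hölder metric

**Lemma 2.** *For each Anosov $b$ there are $C,\theta>0$ such that, for all $g\in\mathbb R^k$ and integers $m\ge0$,*
$$|c(mb,x)-c(mb,y)|\le C\,d^s(x,y)^\theta\qquad\text{if } y\in W^s_b(x),\tag{1}$$
$$|c(g,x)-c(g,y)|\le C\,d^s(x,y)^\theta+C\,d^s(gx,gy)^\theta\qquad\text{if } y\in W^s_b(x),\tag{2}$$
$$|c(g,x)|\le L\operatorname{dist}(g,H)+C\,d^s(x,gx)^\theta\qquad\text{if } gx\in W^s_b(x).\tag{3}$$

*Proof.* The function $c(b,\cdot)$ is Hölder, and the $b$-orbits of $x$ and $y$ converge exponentially. Summing a geometric series gives (1).

Since $g$ and $b$ commute,
$$c(g,x)=c(g,(mb)x)+c(mb,x)-c(mb,gx).$$
For (2), subtract the same identity for $y$, apply (1) twice, and let $m\to\infty$.

For (3), take a limit point $p$ of $(mb)x$. Since $gx\in W^s_b(x)$, we have $gp=p$. The identity and (1) give $|c(g,x)-c(g,p)|\le C\,d^s(x,gx)^\theta$. Now apply Lemma 1(2). ∎

**Lemma 3.** *The function $c$ is bounded on $H\times M$.*

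*Proof.* Call $a\in H\setminus\{0\}$ *generic* if it lies in no other Lyapunov hyperplane. It suffices to show, for each generic $a$, that $c(ma,x)$ is bounded below over integers $m\ge0$ and $x\in M$. Indeed, $-a$ is also generic and $c(ma,x)=-c(-ma,(ma)x)$, so $c$ is then bounded on $\mathbb Za\times M$. Since $H$ has a basis of generic elements, the cocycle identity gives the lemma.

Fix a generic $a$. Choose an Anosov $b$ with $\chi(b)<0$, so close to $a$ that
$$E^s_b=E_\chi\oplus\bigoplus_{\lambda(a)<0}E_\lambda .$$
Take $\varepsilon$ from (F2), and take $C$ from Lemma 2, valid for both $b$ and $-b$.

*Claim. There is $K>0$ such that $c(ma,x)\ge-K$ whenever $m\geq 0$ and $d(x,(ma)x)\le\varepsilon$.*

Put $g=ma$. Suppose that $d(x,gx)\le\varepsilon$ and $c(g,x)<-K$, with $K$ large. Then $m\ge K/(L|a|)$ is large too. By Lemma 1(1), $g$ strongly contracts every $E_\lambda$ with $\lambda(a)<0$. So, for $K$ large independently of $x$ and $m$,
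$$c(g,y)\le-K+2C\quad\Longrightarrow\quad\|g_*|_{E^s_b(y)}\|\le\varepsilon .\tag{4}$$

Follow a path of length less than $1$ in $W^s_b(x)$ starting at $x$. As long as its $g$-image has length at most $1$, estimate (2) gives the hypothesis of (4) along it. The image then has length at most $\varepsilon<1$. By continuity this persists along the whole path. Hence
$$c(g,y)\le-K+2C\quad\text{and}\quad d(x,gy)\le2\varepsilon\qquad\text{for all }y\in D(x).$$

By Brouwer's theorem, the map $y\mapsto[x,gy]$ has a fixed point $y\in D(x)$. Thus $(g+\delta)y\in W^u_b(y)$ for some $|\delta|\le1$, at leaf distance at most $1$ from $y$. Since $g\in H$, estimate (3) for $-b$ gives $|c(g+\delta,y)|\le L+C$. Therefore $c(g,y)\ge-2L-C$. This is a contradiction if $K>2L+3C$, and the claim follows.

Now cover $M$ by $N$ sets of diameter at most $\varepsilon$, and consider any orbit segment $x,ax,\dots,(ma)x$. Choose a set containing the first point, jump to the last point of the segment in that set, take one more step, and repeat. No set is used twice, so we reach the end after at most $N$ jumps and $N$ single steps. The claim applies to each jump. Hence $c(ma,x)\ge-N(K+L|a|)$. ∎

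**Proposition 4.** *There is a Hölder norm $|\cdot|$ on $E_\chi$ with $|a_*v|=e^{\chi(a)}|v|$ for all $a\in\mathbb R^k$.*

*Proof.* Let $|c|\le K$ on $H\times M$, and let $Hx_0$ be dense. For $g\in\mathbb R^k$ and $a\in H$,
$$|c(g,ax_0)-c(g,x_0)|=|c(a,gx_0)-c(a,x_0)|\le2K .$$
So $c(g,\cdot)$ has oscillation at most $4K$ on $M$. Its mean is $\chi(g)$, hence $|c(g,x)-\chi(g)|\le4K$ for all $g$ and $x$. The function
$$u(x)=\sup_{g\in\mathbb R^k}\big(c(g,x)-\chi(g)\big)$$
is therefore bounded and lower semicontinuous. By the cocycle identity,
$$u(x)-u(gx)=c(g,x)-\chi(g)\qquad\text{for all }g,x.\tag{5}$$

Fix an Anosov $b$. Let $S$ be the set of continuity points of $u$ that are recurrent under both $b$ and $-b$. Continuity points of a semicontinuous function are residual. The recurrent points form a $G_\delta$ set of full measure, so they are residual too. Thus $S$ is dense. It is invariant under the action, by (5) and commutativity.

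Let $x\in S$ and $z\in W^s_b(x)$. By (5),
$$u(x)-u(z)=c(mb,x)-c(mb,z)+u((mb)x)-u((mb)z).$$
Along a sequence $m\to\infty$, both $(mb)x$ and $(mb)z$ tend to $x$, where $u$ is continuous. So (1) gives $|u(x)-u(z)|\le C\,d^s(x,z)^\theta$. The same holds on unstable leaves.

For nearby $x,y\in S$, take $z$ and $\delta$ from (F2). Since $\delta y\in S$,
$$|u(x)-u(y)|\le|u(x)-u(z)|+|u(z)-u(\delta y)|+|u(\delta y)-u(y)|\le C'd(x,y)^\theta ,$$
where the last term is $O(|\delta|)$ by (5). Hence $u|_S$ extends to a Hölder function $\bar u$ on $M$, which satisfies (5) by continuity. Put $|v|=e^{\bar u(x)}\|v\|$ for $v\in E_\chi(x)$. ∎

## 4. Hölder eigenframes are smooth

This section is independent of §§2–3. Let $\mathbb R^k$ act smoothly on a compact $n$-manifold $M$. An *equivariant bundle* is a smooth vector bundle $V\to M$ with a smooth, fibrewise linear lift of the action. A section $Y$ is an *eigensection of weight* $\nu\in(\mathbb R^k)^*$ if
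$$a\cdot Y(x)=e^{\nu(a)}Y(ax)\qquad\text{for all }a,x.$$
An *eigenframe* is a global frame of eigensections. We write $C^{r+}$ for the class of $C^r$ objects whose $r$-th derivatives are Hölder with some positive exponent.

**Proposition 5.** *Let $X_1,\dots,X_n$ be a Hölder eigenframe of $TM$ in which $X_1,\dots,X_k$ generate the action. Suppose that for each $i>k$:*

* *(a) $X_i$ has unique integral curves;*
* *(b) its weight $\chi_i$ is nonzero, and every continuous $\ker\chi_i$-invariant function on $M$ is constant.*

*Then all the $X_i$ are $C^\infty$.*

We assume these hypotheses throughout the section. By Peano's theorem and uniqueness, each $X_i$ generates a continuous flow $\eta^i_t$. Hypothesis (b) has the following consequence.

> $(*)$ If $i>k$, $f$ is continuous, and $f\circ a=e^{\sigma(a)}f$ for all $a\in\ker\chi_i$, then $f$ is constant.

Indeed, if $f\neq0$, comparing supremum norms shows that $\sigma=0$ on $\ker\chi_i$.

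We first record a calculus fact.

**Lemma 6.** *Let $f,Z_1,\dots,Z_n$ be continuous functions on $M$. Suppose that for some $\theta>0$ and every $i$,*
$$f(\eta^i_tx)=f(x)+tZ_i(x)+O(|t|^{1+\theta})$$
*uniformly for $x\in M$ and $|t|\le1$. Then $f\in C^{1+}$.*

*Proof.* Fix $x$, and choose coordinates in which $x=0$ and the $X_i(x)$ form the standard basis. The continuous map $\Phi(t)=\eta^n_{t_n}\cdots\eta^1_{t_1}x$ satisfies
$$\Phi(t)=t+o(|t|),\qquad f(\Phi(t))=f(x)+\sum t_iZ_i(x)+o(|t|).$$
For small $y$, the map $t\mapsto y+t-\Phi(t)$ sends the ball $|t|\le2|y|$ into itself. By Brouwer's theorem, $y=\Phi(t)$ for some $t=y+o(|y|)$. So $f$ is differentiable at $x$, with $X_if=Z_i$. Hence $f$ is $C^1$, and in particular Lipschitz.

We may assume that $\theta\le1$ and that the $X_i$ are $\theta$-Hölder. In a chart, $\eta^i_tx=x+tX_i(x)+O(|t|^{1+\theta})$. For nearby $x,y$, put $t=|x-y|^{1/2}$. Then $|x-y|$ and $|\eta^i_tx-\eta^i_ty|$ are both $O(t^{1+\theta})$. Subtracting the expansions of $f$ at $x$ and $y$ gives $|Z_i(x)-Z_i(y)|=O(|x-y|^{\theta/2})$. So $df$ is Hölder. ∎

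The next lemma is the main step.

**Lemma 7.** *Every Hölder eigenframe of an equivariant bundle $V$ is $C^{1+}$.*

*Proof.* Embed $V$ smoothly in a trivial bundle $M\times\mathbb R^N$. Let $\Pi(x)$ be the orthogonal projection onto $V_x$, and let $F_a(x)$ be $\Pi(x)$ followed by $a:V_x\to V_{ax}$. Both are smooth $N\times N$ matrix functions.

Let $Y(x)$ be the matrix whose columns are the given frame, with weights $\nu_j$. Put $\Delta_a=\operatorname{diag}(e^{\nu_j(a)})$ and $Y^+=(Y^TY)^{-1}Y^T$. Then $Y^+Y=I$, $YY^+=\Pi$, and
$$F_a(x)Y(x)=Y(ax)\Delta_a,\qquad \Delta_a^{-1}Y^+(ax)F_a(x)=Y^+(x).\tag{6}$$

By Lemma 6, it suffices to prove that for each flow $\eta=\eta^i$,
$$Y(\eta_tx)=Y(x)+tZ(x)+O(|t|^{1+\theta})\quad\text{with $Z$ continuous.}\tag{7}$$
For $i\le k$ this follows from $Y(ax)=F_a(x)Y(x)\Delta_a^{-1}$. So let $X=X_i$ have weight $\chi\ne0$. By uniqueness of integral curves,
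$$a\,\eta_t=\eta_{e^{\chi(a)}t}\,a .$$

Choose a Hölder exponent $\theta\in(0,1)$ for $X$ and $Y$ such that none of the functionals $\nu_l-\nu_j+(1+\theta)\chi$ is zero. Since $\chi\neq0$, this excludes only finitely many values. Consider two spaces of continuous functions on $\mathbb R\times M$:
$$\mathcal L=\{tB(x):B\in C(M)\},\qquad \mathcal E=\Big\{w:\ \|w\|=\sup_{t\ne0,\,x}\frac{|w(t,x)|}{|t|^{1+\theta}}<\infty\Big\}.$$
The space $\mathcal E$ is a Banach space, and $\mathcal L\cap\mathcal E=0$.

For a smooth matrix function $F$ we have $F(\eta_tx)-F(x)=\int_0^t(XF)(\eta_sx)\,ds$. Since $XF$ and $Y$ are $\theta$-Hölder and $d(x,\eta_sx)=O(|s|)$, it follows that, entry by entry,
$$\big(F(\eta_tx)-F(x)\big)\,Y(\eta_tx)\in\mathcal L\oplus\mathcal E.\tag{8}$$

*Step 1: a linear equation.* Put
$$Q(t,x)=Y^+(x)\,Y(\eta_tx).$$
By (6),
$$\Delta_a^{-1}Q(e^{\chi(a)}t,ax)\Delta_a-Q(t,x)=\Delta_a^{-1}Y^+(ax)\big(F_a(\eta_tx)-F_a(x)\big)Y(\eta_tx).$$
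Fix an entry $q=Q_{jl}$ and put $\sigma=\nu_l-\nu_j$. Define commuting operators on functions on $\mathbb R\times M$ by
$$(T_af)(t,x)=e^{\sigma(a)}f(e^{\chi(a)}t,ax).$$
They preserve $\mathcal L$ and $\mathcal E$. The identity above and (8) show that
$$(I-T_a)q\in\mathcal L\oplus\mathcal E\qquad\text{for all }a\in\mathbb R^k.$$

*Step 2: modulo $\mathcal L\oplus\mathcal E$, the function $q$ does not depend on $x$.* The norm of $T_a$ on $\mathcal E$ is $e^{\sigma(a)+(1+\theta)\chi(a)}$. By the choice of $\theta$, it is less than $1$ for some $a=b$. Then $I-T_b$ is invertible on $\mathcal E$. So there is $\tilde q\in q+\mathcal E$ with $(I-T_b)\tilde q\in\mathcal L$.

For any $a$, write $(I-T_a)\tilde q=\ell+w$ with $\ell\in\mathcal L$ and $w\in\mathcal E$. Then
$$(I-T_b)w=(I-T_a)(I-T_b)\tilde q-(I-T_b)\ell\in\mathcal L\cap\mathcal E=0 .$$
Hence $w=0$. That is, $(I-T_a)\tilde q\in\mathcal L$ for every $a$.

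The operator $f\mapsto f(t,x)-tf(1,x)$ kills $\mathcal L$, and it commutes with $T_a$ when $a\in\ker\chi$. So $r(t,x)=\tilde q(t,x)-t\tilde q(1,x)$ satisfies
$$e^{\sigma(a)}r(t,ax)=r(t,x)\qquad(a\in\ker\chi).$$
By $(*)$, $r$ depends only on $t$. Doing this for every entry, we obtain
$$Q(t,x)=R(t)+tB(x)+O(|t|^{1+\theta})$$
with $B$ continuous.

Now $Y(\eta_tx)=Y(x)Q(t,x)+\big(\Pi(\eta_tx)-\Pi(x)\big)Y(\eta_tx)$. So (8) gives, uniformly in $x$,
$$Y(\eta_tx)=Y(x)R(t)+tB_1(x)+O(|t|^{1+\theta})\quad\text{with $B_1$ continuous.}\tag{9}$$

*Step 3: averaging.* We argue as in the classical proof that continuous one-parameter matrix groups are differentiable. Fix $x_0$ and put
$$J(t)=\frac1h\int_0^hY(\eta_{s+t}x_0)\,ds ,$$
where $h>0$ is so small that $J(0)$ has a left inverse. The derivative $J'(t)=h^{-1}\big(Y(\eta_{h+t}x_0)-Y(\eta_tx_0)\big)$ is $\theta$-Hölder. Therefore $J(t)=J(0)+tJ'(0)+O(|t|^{1+\theta})$.

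On the other hand, averaging (9) over $x=\eta_sx_0$, $0\le s\le h$, gives
$$J(t)=J(0)R(t)+tB_2+O(|t|^{1+\theta})$$
for a constant matrix $B_2$. Comparing the two expansions, we get $R(t)=I+tR_1+O(|t|^{1+\theta})$ for a constant matrix $R_1$. Substituting this into (9) proves (7). ∎

*Proof of Proposition 5.* We show that, for $r\ge1$, if all $X_i$ are $C^{(r-1)+}$ then all $X_i$ are $C^{r+}$.

Let $V$ be the bundle of scalar differential operators of order at most $r$. Its fibre at $x$ consists of the linear functionals $\xi$ on $C^\infty(M)$ that depend only on the $r$-jet at $x$. It is an equivariant bundle under $(a\cdot\xi)(\varphi)=\xi(\varphi\circ a)$.

For a word $I=(i_1,\dots,i_s)$ with $0\le s\le r$, the operator $X_I=X_{i_1}\cdots X_{i_s}$ is a Hölder section of $V$. It is an eigensection, because $X_i(f\circ a)=e^{\chi_i(a)}(X_if)\circ a$ for $f\in C^1$, where $\chi_i=0$ for $i\le k$.

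Choose one ordering of each multiset of at most $r$ indices. The corresponding $X_I$ form a frame of $V$, since their principal symbols are the monomials in a basis. Any given word occurs in such a frame. By Lemma 7,
$$X_I\varphi\in C^{1+}\qquad\text{for all }\varphi\in C^\infty(M)\text{ and }|I|\le r.$$

The coframe dual to $(X_i)$ is $C^{(r-1)+}$. So if $f\in C^1$ and all $X_jf$ are $C^{m+}$, with $m\le r-1$, then $f\in C^{(m+1)+}$. Descending induction on $|I|$ now gives $X_I\varphi\in C^{(r+1-|I|)+}$ for $1\le|I|\le r$. In particular $X_i\varphi\in C^{r+}$ for every smooth $\varphi$, which means that $X_i$ is $C^{r+}$. ∎

## 5. Proof of the Theorem

Give each $E_\chi$ the norm of Proposition 4. The tuples $(x,(v_\chi)_\chi)$, where $v_\chi\in E_\chi(x)$ is a unit vector, form a finite cover of $M$. The action lifts to it by $v_\chi\mapsto e^{-\chi(a)}a_*v_\chi$. Let $\hat M$ be a connected component, with the smooth structure lifted from $M$. It is invariant because $\mathbb R^k$ is connected, and the lifted action is smooth.

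The vectors $v_\chi$ define Hölder vector fields on $\hat M$, which are eigensections of weight $\chi$. Together with the generators of the action they form an eigenframe $X_1,\dots,X_n$ of $T\hat M$.

Hypothesis (a) of Proposition 5 is Lemma 1(3). For (b), the preimage of a dense $\ker\chi$-orbit is dense in $\hat M$ and is a finite union of $\ker\chi$-orbits. A continuous $\ker\chi$-invariant function therefore takes finitely many values, so it is constant. By Proposition 5, the $X_i$ are smooth.

The metric making the $X_i$ orthonormal is smooth. It descends to $M$, because the frames on different sheets differ only by signs. This proves (1).

Write $[X_i,X_j]=\sum_l c_{ij}^lX_l$. The bracket is an eigensection of weight $\chi_i+\chi_j$, so
$$c_{ij}^l\circ a=e^{(\chi_l-\chi_i-\chi_j)(a)}\,c_{ij}^l .$$
By $(*)$, the $c_{ij}^l$ are constant. (If $n=k$, they all vanish.) So the $X_i$ span an $n$-dimensional Lie algebra.

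By the Lie–Palais theorem [Pa], a finite-dimensional Lie algebra of smooth vector fields on a compact manifold is the algebra of infinitesimal generators of a smooth left action of a simply connected Lie group $G$ of the same dimension. Since the $X_i$ form a frame, all $G$-orbits are open and all stabilizers are discrete. As $\hat M$ is connected, it is equivariantly diffeomorphic to $G/\Lambda$. The subgroup $\Lambda$ is discrete and cocompact, hence a lattice.

Finally, the commuting fields $X_1,\dots,X_k$ define a homomorphism $\mathbb R^k\to G$. Through it, the lifted action is the action by left translations on $G/\Lambda$. This proves (2). ∎
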